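\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathbb G}
\newcommand{\Om}{\Omega}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\def\phi{\varphi}
\def\O{\mathcal O}
\def\M{\mathcal M}
\def\F{\mathcal F}
\def\I{\mathcal I}
\def\diag{\operatorname{diag}}
\def\ord{\operatorname{ord}}
\def\adj{\operatorname{adj}}
\def\tr{\operatorname{tr}}

\title[Spectral interpolation problems for arbitrary $n$]
{Spectral Nevanlinna-Pick and Carath\'eodory-Fej\'er problems for arbitrary $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Interpolation on the spectral ball $\Om_n$ with prescribed values and
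derivatives of any order is reduced, for every $n$, to interpolation on the
symmetrized polydisc $\G_n$. At a node of multiplicity $k$, the resulting
conditions are linear for all data if and only if $(n-3)(k-1)\le1$.
A conjecture of Nikolov and Thomas on the Kobayashi pseudometric of $\Om_n$
is proved for $n=4$ and disproved for $n\ge10$.
\end{abstract}

\maketitle

We write $\M_n(R)$ for the $n\times n$ matrices over a ring $R$, and
$\M_n=\M_n(\C)$. The characteristic polynomial
$$\chi_A(t)=\det(tI-A)=t^n+\sum_{j=1}^n(-1)^j\sigma_j(A)t^{n-j}$$
defines a mapping $\sigma=(\sigma_1,\dots,\sigma_n)$. For $n\ge2$, the
\textit{spectral ball} $\Om_n\subset\M_n$ consists of the matrices with all
eigenvalues in the unit disc $\D$, and $\G_n=\sigma(\Om_n)$ is the
\textit{symmetrized polydisc}, a bounded taut domain. A vector $v$ is
\textit{cyclic} for $A$ if $v,Av,\dots,A^{n-1}v$ is a basis, and $A$ is called
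cyclic if it has such a vector.

\section{The spectral Hermite problem}

Our subject is the following \textit{spectral Hermite problem} (SHP):
\smallskip

\noindent\textit{Let $\alpha_j\in\D$ be distinct points without accumulation
in $\D$, let $k_j\ge1$ be integers, and let $M_j$ be matrix polynomials with
$M_j(0)\in\Om_n$. Is there a $\psi\in\O(\D,\Om_n)$ such that
$\psi(\alpha_j+\zeta)=M_j(\zeta)+O(\zeta^{k_j})$ for all $j$?}
\smallskip

\noindent For $k_j\equiv1$ this is the spectral Nevanlinna-Pick problem, and
for a single node it is the spectral Carath\'eodory-Fej\'er problem. We say
that $\phi\in\O(\D,\G_n)$ \textit{lifts} through the data
$(\alpha_j,k_j,M_j)$ if $\phi=\sigma\circ\psi$ for a solution $\psi$. To
reduce (SHP) to a problem on $\G_n$, one has to describe the mappings which
lift.

At cyclic matrices only the obvious conditions occur; see \cite{AY,Cos} for
values and \cite{HMY} for derivatives. Nikolov, Pflug and Thomas \cite{NPT}
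found the conditions for arbitrary matrices when $n\le3$ and either
$k_j\equiv1$, or there is one node and $k_1=2$. The case of finitely many nodes
with $k_j\equiv1$ has since been settled for all $n$. Nikolov, Thomas and Tran
\cite{NTT}, extending \cite{TT}, obtained the local conditions, and Andrist
\cite{And} showed by Oka theory that they suffice globally. For derivatives at
non-cyclic matrices we know of no lifting criterion beyond those in \cite{NPT}.

The following result gives the reduction for all data.

\begin{theorem}\label{main}
A mapping $\phi\in\O(\D,\G_n)$ lifts through the data $(\alpha_j,k_j,M_j)$ if
and only if for every $j$ there is a matrix polynomial $X_j$ of degree less
than $(n-1)k_j$ such that
\begin{equation}\label{jet}
\phi(\alpha_j+\zeta)=\sigma\big(M_j(\zeta)+\zeta^{k_j}X_j(\zeta)\big)
+O(\zeta^{nk_j}).
\end{equation}
The lifting may be chosen cyclic off the nodes, and also bounded if there are
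finitely many nodes.
\end{theorem}

The exponent $nk_j$ is the best possible for all $n$ and $k_j$. Indeed,
$\phi=(0,\dots,0,\zeta^{nk-1})$ does not lift through $(0,k,0)$, because
$\psi=O(\zeta^k)$ gives $\det\psi=O(\zeta^{nk})$.

Let $\Sigma_j$ be the range of the polynomial mapping
$X_j\mapsto\sigma(M_j+\zeta^{k_j}X_j)\bmod\zeta^{nk_j}$. It is a constructible
subset of a finite-dimensional space.

\begin{corollary}
(SHP) is solvable if and only if there is a $\phi\in\O(\D,\G_n)$ whose
$(nk_j-1)$-jet at $\alpha_j$ belongs to $\Sigma_j$ for every $j$.
\end{corollary}

In all the cases quoted above, $\Sigma_j$ is an affine subspace. In Section 2
we find exactly for which $n$ and $k_j$ this remains true, and we give its
equations. In Section 3 we show that in general $\Sigma_j$ can be as
complicated as any algebraic set.

Theorem \ref{main} rests on a local statement. Let $\O_0=\C\{\zeta\}$ be the
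ring of convergent power series.

\begin{proposition}\label{local}
Let $M\in\M_n(\O_0)$, $k\ge1$, and let $f\in\O_0[t]$ be monic of degree $n$.
Assume one of the following:

\noindent$\bullet$ the roots of $f$ and of $\chi_M$, as Puiseux series, can be
paired so that all the differences are $O(\zeta^k)$;

\noindent$\bullet$ $f\equiv\chi_M\bmod\zeta^{nk}$.

\noindent Then there are $\tilde M\in M+\zeta^k\M_n(\O_0)$ and $v\in\C^n$ such
that $\chi_{\tilde M}=f$ and $v$ is cyclic for $\tilde M(\zeta)$ for all small
$\zeta\neq0$.
\end{proposition}

The behaviour of $\chi_M$ under perturbations which are small in terms of $M$
has been studied over discrete valuation rings by means of the differential of
$\chi$, see \cite{CRV}. Here $k$ is arbitrary and the differential may
degenerate.

We use two classical facts from the theory of pole placement. First, for an
$m\times m$ matrix $Y$, a vector $v$ and a linear form $\ell$ over a field,
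\begin{equation}\label{rankone}
\chi_{Y+v\ell}-\chi_Y=-\ell\adj(tI-Y)v=-\chi_Y\sum_{i\ge0}\ell(Y^iv)t^{-i-1}.
\end{equation}
This is a linear function of $\ell$ with values in the polynomials of degree
less than $m$. It is bijective if and only if $v$ is cyclic for $Y$.

The second fact is Heymann's lemma \cite{Hey}: \textit{let $E$ be an
endomorphism of a finite-dimensional complex space $W$, let $\beta:\C^n\to W$
be linear with $W=\sum_iE^i\beta(\C^n)$, and let $\beta v\ne0$. Then $\beta v$
is cyclic for $E+\beta X$ for some linear $X:W\to\C^n$.} We recall the proof
from \cite{Hau}. Put $w_1=\beta v$ and choose $w_{i+1}=Ew_i+\beta x_i$
independent of $w_1,\dots,w_i$ as long as possible. The final span contains
$\beta(\C^n)$ and is $E$-invariant, so it is $W$. Set $Xw_i=x_i$, the last
value being arbitrary.

\begin{proof}[Proof of Proposition \ref{local}]
\textit{Step 1.} By Puiseux's theorem, $f$ and $\chi_M$ split over
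$\O'=\C\{z\}$, where $z^e=\zeta$ for a suitable $e$. Let $K'$ be the quotient
field of $\O'$. The group $G$ of $e$-th roots of unity acts by
$z\mapsto\omega z$, and the ring of invariants of $\O'$ is $\O_0$.

Delete from each root of $\chi_M$ the terms $z^i$ with $i\ge ek$. Let
$\gamma_1,\dots,\gamma_n$ be these truncations, let $\Gamma$ be the set of
distinct ones, and let $n_\gamma$ be the multiplicity of $\gamma\in\Gamma$. Put
$$g=\prod_{i=1}^n(t-\gamma_i),\qquad u_\gamma=\frac{\zeta^k}{t-\gamma},\qquad
\Lambda=\bigoplus_{\gamma\in\Gamma}\bigoplus_{i=1}^{n_\gamma}\O'u_\gamma^i
\subset K'(t).$$
Then $\Lambda$ is free of rank $n$. For $\gamma\ne\delta$ we have
$$u_\gamma u_\delta=\frac{\zeta^k}{\gamma-\delta}(u_\gamma-u_\delta),\qquad
\frac{\zeta^k}{\gamma-\delta}\in z\O'.$$
By induction on the degree, for $0\le i_\gamma\le n_\gamma$,
\begin{equation}\label{mixed}
\prod_\gamma u_\gamma^{i_\gamma}\in z\Lambda\quad
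\text{if at least two of the $i_\gamma$ are positive.}
\end{equation}

We claim that $f/g\in1+\Lambda$. Under the first assumption
$f/g=\prod_i(1-c_iu_{\gamma_i})$ with $c_i\in\O'$, so this follows from
\eqref{mixed}. In particular, $\chi_M/g\in1+\Lambda$. Under the second
assumption, expand $\zeta^{-nk}(f-\chi_M)$ in the basis
$(t-\gamma_1)\cdots(t-\gamma_i)$, $0\le i<n$. Then $(f-\chi_M)/g$ is an
$\O'$-linear combination of the products
$\zeta^{ik}u_{\gamma_{i+1}}\cdots u_{\gamma_n}\in\Lambda$, which proves the claim.

\textit{Step 2.} Let $V_\gamma\subset(K')^n$ be the sum of the generalized
eigenspaces of $M$ for the eigenvalues with truncation $\gamma$, and let
$\pi_\gamma$ be the spectral projection onto $V_\gamma$. Put
$$E_\gamma=\zeta^{-k}(M-\gamma I)|_{V_\gamma},\qquad
N_\gamma=\sum_{i\ge0}E_\gamma^i\pi_\gamma\big((\O')^n\big),\qquad
N=\bigoplus_\gamma N_\gamma.$$
The eigenvalues of $E_\gamma$ lie in $\O'$. By the Cayley-Hamilton theorem,
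$N_\gamma$ is finitely generated, hence free of rank $n_\gamma$. Note that
$(\O')^n\subset N$. The group $G$ acts on $(K')^n$ coordinatewise, commutes
with $M$, and permutes the $N_\gamma$.

Denote reduction modulo $z$ by a bar, and let
$\beta_\gamma:\C^n\to\bar N_\gamma=N_\gamma/zN_\gamma$ be induced by
$\pi_\gamma$. By construction,
$\bar N_\gamma=\sum_i\bar E_\gamma^i\beta_\gamma(\C^n)$. Hence no
$\beta_\gamma$ is zero, and we may fix $v\in\C^n$ with $\beta_\gamma v\ne0$ for
all $\gamma$.

Take one $\gamma$ from each $G$-orbit in $\Gamma$. Heymann's lemma gives
$\bar X_\gamma:\bar N_\gamma\to\C^n$ such that
\begin{equation}\label{cyc}
\beta_\gamma v\ \text{ is cyclic for }\
\bar Y_\gamma:=\bar E_\gamma+\beta_\gamma\bar X_\gamma.
\end{equation}
By Nakayama's lemma, $N_\gamma$ has a basis $(w_l)$ consisting of vectors of
the form $E_\gamma^i\pi_\gamma x$, $x\in\C^n$. These vectors are fixed by the
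stabilizer of $\gamma$ in $G$. So the $\O'$-linear mapping
$X_\gamma:N_\gamma\to(\O')^n$ given by $X_\gamma w_l=\bar X_\gamma\bar w_l$
commutes with this stabilizer, and
$X_{\omega\gamma}:=\omega X_\gamma\omega^{-1}$ is well defined for
$\omega\in G$. Since $G$ fixes $\C^n$, \eqref{cyc} now holds for all
$\gamma\in\Gamma$. Together, the $X_\gamma$ define a mapping
$X:N\to(\O')^n\subset N$ which commutes with $G$.

\textit{Step 3.} For $\ell\in N^*=\operatorname{Hom}_{\O'}(N,\O')$ put
$M_\ell=M+\zeta^k(X+v\ell)$. With $Y=X+\bigoplus E_\gamma$, which is an
endomorphism of $N$, and $U=\bigoplus u_\gamma I_{n_\gamma}$, we have
$$\chi_{M_\ell}/g=\det\big(I-U(Y+v\ell)\big).$$
Expand this determinant in principal minors, using bases of the $N_\gamma$. By
\eqref{mixed}, it lies in $1+\Lambda$, and modulo $z\Lambda$ it equals
$$1+\sum_\gamma\Big(\det\big(I-u_\gamma(\bar Y_\gamma+
(\beta_\gamma v)\bar\ell_\gamma)\big)-1\Big),\qquad
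\ell_\gamma=\ell|_{N_\gamma}.$$
By \eqref{rankone}, the mapping
$$\Theta:N^*\to\Lambda,\qquad\Theta(\ell)=(\chi_{M_\ell}-\chi_{M_0})/g,$$
is $\O'$-linear, and by \eqref{rankone} and \eqref{cyc} it is bijective modulo
$z$. Both modules are free of rank $n$, so $\Theta$ is bijective.

By Step 1 there is therefore exactly one $\ell$ with $\chi_{M_\ell}=f$. Being
unique, it commutes with $G$. Thus $X+v\ell$ commutes with $G$ and maps
$(\O')^n$ into itself, that is, it belongs to $\M_n(\O_0)$. Put
$\tilde M=M_\ell$. Since $\Theta$ is injective, \eqref{rankone} shows that $v$
is cyclic for $M_0$ over $K'$. Then it is also cyclic for
$\tilde M=M_0+\zeta^kv\ell$, because the two matrices have the same invariant
subspaces containing $v$.
\end{proof}

For a $\C^n$-valued mapping $\phi$ we write
$P_\phi=t^n+\sum_j(-1)^j\phi_jt^{n-j}$.

\begin{proof}[Proof of Theorem \ref{main}]
If $\psi$ is a lifting, its Taylor polynomials provide the $X_j$. Conversely,
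assume \eqref{jet}. Proposition \ref{local}, applied to $M_j+\zeta^{k_j}X_j$,
gives a germ $\psi_j$ at $\alpha_j$ with the prescribed jet and with
$\sigma\circ\psi_j=\phi$. It also gives a vector $v_j$ such that
$H_j=(v_j,\psi_jv_j,\dots,\psi_j^{n-1}v_j)$ satisfies
$d_j:=\ord_{\alpha_j}\det H_j<\infty$. We have $\psi_jH_j=H_jC$, where $C$ is
the companion matrix of $P_\phi$ with ones below the diagonal.

By the Smith normal form and the Weierstrass product theorem, there is a
diagonal $\Delta\in\O(\D,\M_n)$, invertible off the nodes, such that
$H_j=U_j\Delta V_j$ with invertible germs $U_j,V_j$ at each $\alpha_j$. These
germs have holomorphic logarithms. Interpolating finite jets of the logarithms,
we find $P,Q\in\O(\D,\M_n)$ such that
$$H:=e^P\Delta e^Q=H_j+O\big((\zeta-\alpha_j)^{k_j+d_j}\big)
\quad\text{for all }j.$$
Then $G_j:=HH_j^{-1}=I+O((\zeta-\alpha_j)^{k_j})$. The mapping
$\psi=HCH^{-1}$ is holomorphic and cyclic off the nodes, and
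$\sigma\circ\psi=\phi$. Near $\alpha_j$ it equals $G_j\psi_jG_j^{-1}$, so it is
holomorphic there and has the prescribed jet.

For finitely many nodes, take $P,Q,\Delta$ polynomial, with $\Delta$ invertible
on all of $\C$ except the nodes. Since $C$ is bounded, so is $\psi$.
\end{proof}

\begin{remark*}
Apart from the assertion on boundedness, this proof applies to any domain in
$\C$ in place of $\D$.
\end{remark*}

\section{The linear lifting conditions}

By Theorem \ref{main} it is enough to consider one node, which we place at the
origin. For $M\in\M_n(\O_0)$ put
$$S_k(M)=\{\chi_{M+\zeta^kX}:X\in\M_n(\O_0)\}.$$
Thus $\phi$ lifts through $(0,k,M)$ if and only if $P_\phi\in S_k(M)$.

Let $\F_k(M)\subset\O_0[t]$ be the ideal generated by the $n\times n$ minors of
the $n\times2n$ matrix $(tI-M\mid\zeta^kI)$, and let $L_k(M)$ be the set of
monic polynomials of degree $n$ in $\F_k(M)$. Since $\zeta^{nk}\in\F_k(M)$, the
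relation $P_\phi\in L_k(M)$ is a finite system of linear equations for the
$(nk-1)$-jet of $\phi$. For example,
$\F_2(\lambda\zeta I)=(t-\lambda\zeta,\zeta^2)^n$, and the system reads
$\partial_t^iP_\phi(\zeta,\lambda\zeta)=O(\zeta^{2(n-i)})$, $0\le i<n$. For
$n\le3$ these are the conditions listed in \cite{NPT} for $\psi(0)=0$,
$\psi'(0)=\lambda I$.

There are no other linear necessary conditions:

\begin{lemma}\label{hull}
$L_k(M)$ is the complex affine hull of $S_k(M)$.
\end{lemma}

\begin{proof}
Let $W$ be the complex span of the differences of elements of $S_k(M)$.
Changing one entry of $X$ at a time, we see that $W$ is the $\O_0$-module
generated by the entries of all matrices $\zeta^k\adj(tI-\tilde M)$ with
$\tilde M\in M+\zeta^k\M_n(\O_0)$. The identity
$$t\adj(tI-\tilde M)=\tilde M\adj(tI-\tilde M)+\chi_{\tilde M}I$$
gives $tW\subset W+\O_0\chi_M$. So $W+\O_0[t]\chi_M$ is the ideal generated by
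$S_k(M)$. This ideal is $\F_k(M)$, because the coefficients of
$\det(tI-M-\zeta^kX)$, as a polynomial in the entries of $X$, are up to sign
the generators of $\F_k(M)$. The elements of $W$ have degree less than $n$,
hence $L_k(M)=\chi_M+W$.
\end{proof}

It was asked in \cite{NPT}, for prescribed values, which necessary conditions
for lifting are sufficient. For jets the answer is as follows.

\begin{theorem}\label{linear}
For $n\ge2$ and $k\ge1$ the following are equivalent:

{\rm(a)} $(n-3)(k-1)\le1$, that is, $k=1$, or $n\le3$, or $(n,k)=(4,2)$;

{\rm(b)} $S_k(M)=L_k(M)$ for all $M\in\M_n(\O_0)$;

{\rm(c)} for all data $(0,k,M)$, the mappings which lift form a closed subset
of $\O(\D,\G_n)$ for locally uniform convergence.
\end{theorem}

Theorem \ref{main} shows that (b) implies (c). The implications
(a)$\Rightarrow$(b) and (c)$\Rightarrow$(a) are contained in the next two
propositions. The \textit{type} of an eigenvalue is the list of the sizes of
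its Jordan blocks.

\begin{proposition}\label{pos}
Let $n$ be arbitrary, $M\in\M_n(\O_0)$ and $A=M(0)$. Then $S_k(M)=L_k(M)$ in
each of the following cases:

{\rm(i)} $k=1$;

{\rm(ii)} $M'(0)$ belongs to a certain non-empty Zariski open set
$\mathcal U_A\subset\M_n$, which depends only on $A$;

{\rm(iii)} the type of each eigenvalue of $A$ has the form $(m)$, $(m,1)$ or
$(1,1,1)$;

{\rm(iv)} $k=2$, and the type of each eigenvalue of $A$ has the form $(m)$,
$(m,1)$, $(m,1,1)$, $(2,2)$ or $(1,\dots,1)$.
\end{proposition}

Case (i) is a reformulation of the local result of \cite{NTT}.

\begin{proposition}\label{neg}
Let either $n\ge5$, $k\ge2$, $d=2k$, or $n=4$, $k\ge3$, $d=2k+1$. Define $M$ on
the standard basis by
$$Me_1=e_2,\quad Me_2=0,\quad Me_i=e_{i+1}\ \ (3\le i<n),\quad
Me_n=-\zeta e_2,$$
and put $f_\eps=t^n-\eps\zeta^{k+1}t-(1-\eps)\zeta^d$. Then $f_\eps\in S_k(M)$
for $0<\eps<1$, but $f_0\notin S_k(M)$.
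\end{proposition}

By Rouch\'e's theorem, each $f_\eps$ with $0\le\eps<1$ corresponds to a mapping
in $\O(\D,\G_n)$. So (c) indeed fails for these data.

\subsection{Reduction to small matrices}

Write $A=\bigoplus A_\lambda$ according to the distinct eigenvalues. Using the
Riesz projections, we may conjugate $M$ over $\O_0$ to
$\bigoplus M_\lambda$ with $M_\lambda(0)=A_\lambda$. After a further
conjugation of $M_\lambda$ by some $e^{\zeta Y_\lambda}$, the matrices
$M_\lambda'(0)$ are the diagonal blocks of the original $M'(0)$.

Any $f\in L_k(M)$ satisfies $f(0,\cdot)=\chi_A$, so it factors accordingly as
$\prod f_\lambda$ by Hensel's lemma. Over $\C\{\zeta,t-\lambda\}$, both $f_\mu$
and $tI-M_\mu$ are invertible for $\mu\ne\lambda$. Hence $f_\lambda$ lies in
the ideal generated there by $\F_k(M_\lambda)$, and Weierstrass division by
$\chi_{M_\lambda}$ gives $f_\lambda\in L_k(M_\lambda)$. It is therefore enough
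to prove Proposition \ref{pos} for each $M_\lambda$. Subtracting a scalar
function from $M$ only translates $t$. So we assume in the proofs below that
\textit{$A$ is nilpotent}.

Let $R=\C\{\zeta,t\}$, with maximal ideal $\mm$. We call $T\in\M_b(R)$ a
\textit{presentation} of $M$ if
$$U(tI-M)V\equiv I_{n-b}\oplus T\mod\zeta^k$$
for some invertible $U,V\in\M_n(R)$. If $A$ has type $(m_1,\dots,m_b)$, then
the Smith form of $tI-A$ yields a presentation
$T\equiv\diag(t^{m_1},\dots,t^{m_b})\bmod\zeta$.

Let $\I_r(T)$ be the ideal of the $r\times r$ minors of $T$, with
$\I_0(T)=R$, and put
$$J=\I_{b-1}(T\mid\zeta^kI)=\sum_{j=1}^b\zeta^{k(j-1)}\I_{b-j}(T).$$
Ideals of minors are invariant under row and column operations. Hence $J$ does
not depend on the presentation, and $\F_k(M)R=(\det T)+\zeta^kJ$. Define
$$\Phi:\M_b(R)\to J,\qquad\det(T+\zeta^kX)=\det T+\zeta^k\Phi(X).$$

\begin{lemma}\label{pres}
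A Weierstrass polynomial $f$ of degree $n$ belongs to $S_k(M)$ if and only if
it equals $\det(T+\zeta^kX)$ for some $X\in\M_b(R)$, up to a unit of $R$. If
$\Phi$ is onto, then $S_k(M)=L_k(M)$. This holds in each of the following cases:

$(\alpha)$ the cofactors of one row, or of one column, of $T$ generate $J$;

$(\beta)$ the induced polynomial mapping $\bar\Phi:\M_b\to J/\mm J$ takes every
value at a point where it is a submersion.
\end{lemma}

\begin{proof}
The ``only if'' part follows by taking a Schur complement. Conversely, suppose
that $f$ has the stated form. Then, up to a unit, $f=\det T'$, where
$T'=tI-M+\zeta^kY$ and $Y\in\M_n(R)$. Modulo $\zeta$, the module $R^n/T'R^n$ is
spanned over $\C$ by the standard basis. By the preparation theorem, the same
vectors generate this module over $\O_0$. Hence $Y=T'Q-Z$ with $Q\in\M_n(R)$
and $Z\in\M_n(\O_0)$, and
$$T'(I-\zeta^kQ)=tI-M-\zeta^kZ.$$
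The Weierstrass polynomials $f$ and $\chi_{M+\zeta^kZ}$ differ by a unit
factor, so they are equal.

If $f\in L_k(M)$, then $f=u\det T+\zeta^kh$ with $u\in R$ and $h\in J$. Setting
$\zeta=0$ shows that $u$ is a unit. So $f\in S_k(M)$ as soon as $h/u$ is a
value of $\Phi$.

In case $(\alpha)$, use matrices $X$ supported in that row or column. In case
$(\beta)$, let $g_i$ be minimal generators of $J$, and write
$\Phi(X)=\sum\Phi_i(\zeta,t,X)g_i$, where the $\Phi_i$ are polynomials in $X$
over $R$. For any $h_i\in R$, the system $\Phi_i(\zeta,t,X)=h_i(\zeta,t)$ has a
solution $X\in\M_b(R)$ by the implicit function theorem.
\end{proof}

We are free to change the presentation by row and column operations and by
adding multiples of $\zeta^k$ to its entries.

\subsection{The case of a generic derivative}

We prove (i) and (ii). Let $A$ be in upper Jordan form, with blocks of sizes
$m_1\le\dots\le m_b$ in this order. The ideal
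$J_A=\sum_{j=1}^n\zeta^{j-1}\I_{n-j}(tI-A)$ is generated by the monomials
\begin{equation}\label{mon}
\zeta^{j-1}t^{m_1+\dots+m_{b-j}},\qquad1\le j\le b.
\end{equation}
Take $T=tI-M=tI-A-\zeta Y$, and expand its minors in terms of those of $tI-A$
and $Y$. This shows that $J\subset J_A$ for every $k$. It also shows that the
classes of the cofactors of $T$ in $J_A/\mm J_A$ are polynomial functions of
$B=Y(0)=M'(0)$.

Let $\mathcal U_A$ be the Zariski open set of those $B$ for which the cofactors
of the last row span $J_A/\mm J_A$. For such $B$ these cofactors generate
$J_A$, so $J=J_A$ and $(\alpha)$ holds. To see that
$\mathcal U_A\ne\emptyset$, we use the matrix from \cite{TT}: let $B$ have ones
at the places of the superdiagonal where $A$ has zeros, and zeros elsewhere.
The cofactors of the last row of the bidiagonal matrix $tI-A-\zeta B$ include,
up to sign, all the monomials \eqref{mon}. This proves (ii). Case (i) follows,
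since $S_1(M)$ and $L_1(M)$ do not depend on $M'(0)$.

\subsection{The case of at most two Jordan blocks}

For type $(m)$ we take $b=1$, and $(\alpha)$ is trivial.

Next let $b=2$, and suppose that some entry of $T$, say $T_{11}$, lies in
$\mm\setminus\mm^2$. This covers the type $(m,1)$ for every $k$. The ring
$R/(T_{11})$ is a discrete valuation ring. Adding $\zeta^k$ to $T_{12}$ if
necessary, we get $\zeta^k\in(T_{11},T_{12})$, so that $J=\I_1(T)$. If the
first row or the first column generates $J$, then $(\alpha)$ holds. Otherwise
$T_{12},T_{21}\in(T_{11})+\mm J$, and a column and a row operation give
$T_{12},T_{21}\in\mm J$. Then the sum of the two rows generates $J$, and
$(\alpha)$ holds after one more row operation.

Now let $k=2$ and let the type be $(2,2)$. Multiplying $T=t^2I+\zeta E(t)$ by a
suitable matrix $I+\zeta Q(t)$, we may assume that $T=t^2I+\zeta(C_0+tC)$ with
$C_0,C\in\M_2$. If $C_0\ne0$, the previous paragraph applies, so let $C_0=0$.
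If $C=cI$, then $J=(t^2+ct\zeta,\zeta^2)$, and $(\alpha)$ holds after adding
$\zeta^2$ to $T_{12}$.

Otherwise we conjugate $C$ to
$\left(\begin{smallmatrix}a&1\\0&c\end{smallmatrix}\right)$. Let the first row
of $X$ be $(x,y)\in\C^2$. Then
$$\Phi(X)=x(t^2+ct\zeta)+x_{22}\,p-x_{21}\,q,$$
where $p=t^2+at\zeta+x\zeta^2$ and $q=t\zeta+y\zeta^2$. If $y^2-ay+x\ne0$, the
forms $p$ and $q$ are coprime, so $(p,q)\supset\mm^3$. Let
$h\in J\subset\mm^2$ have the quadratic part $h_0t^2+h_1t\zeta+h_2\zeta^2$.
This part lies in $x(t^2+ct\zeta)+\C p+\C q$ exactly when
$$h_2=x(h_0-x)+y\big(h_1-ah_0+(a-c)x\big).$$
This equation has degree two and contains no $y^2$. Hence its solution set is
not contained in the irreducible conic $y^2-ay+x=0$. A solution outside that
conic shows that $h$ is a value of $\Phi$.

\subsection{The case of scalar matrices}

Let $A=0$, $M=\zeta M_1$ and $k\ge2$. Then
$$S_k(M)=\{\zeta^nf(\zeta,t/\zeta):f\in S_{k-1}(M_1)\}.$$
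So $S_k(M)$ is an affine space if $S_{k-1}(M_1)$ is. By Lemma \ref{hull} and
(i), this settles the type $(1,\dots,1)$ for $k=2$. It also completes the proof
of (iii) by induction on $k$, because every $3\times3$ matrix $M_1(0)$
satisfies the assumption of (iii).

\subsection{The case of three Jordan blocks}

To finish the proof of Proposition \ref{pos}, let $k=2$ and let the type be
$(m,1,1)$ with $m\ge2$. Start from $T=\diag(t^m,t,t)+\zeta E(t)$. Row and column
operations remove the multiples of $t\zeta$ outside the position $(1,1)$. Thus
we may take
$$T=tD+\zeta C+\diag(g,0,0),\quad D=\diag(0,1,1),\quad C\in\M_3,\quad g\in t\mm.$$
Here $J=\I_2(T)+\zeta^2\I_1(T)+(\zeta^4)$ and
$$\Phi(X)=\tr(X\adj T)+\zeta^2\tr(T\adj X)+\zeta^4\det X.$$

Suppose first that $C=0\oplus C'$ with $C'\in\M_2$. If $C'=cI$, then
$J=(t+c\zeta,\zeta^2)^2$. After adding $\zeta^2$ to $T_{21}$ and to $T_{32}$,
the cofactors of the first row generate $J$. Otherwise conjugate $C'$ to
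$\left(\begin{smallmatrix}a&0\\1&c\end{smallmatrix}\right)$ and add $\zeta^2$
to $T_{21}$. The cofactors of the first row become
$$q=(t+a\zeta)(t+c\zeta),\qquad-\zeta^2(t+c\zeta),\qquad\zeta^3.$$
They generate $(q)+\mm^3$, which contains $J$. In both cases $(\alpha)$ holds.

Suppose now that the first row or the first column of $C$ is non-zero. Then
$\I_1(T)=\mm$ and $J=\I_2(T)+\zeta^2\mm$. Let $\mathcal Q$ be the space of
quadratic forms spanned by the $2\times2$ minors of $tD+\zeta C$. The lower
right minor is monic in $t$. The other minors are divisible by $\zeta$, and at
least one of them contains the monomial $t\zeta$. So
$\zeta(t-c\zeta)\in\mathcal Q$ for some $c$. Replacing $t$ by $t+c\zeta$ and
dropping multiples of $\zeta^2$ from $g$, we may assume that
$t\zeta\in\mathcal Q$. This does not change the first row and column of $C$.

If some form in $\mathcal Q$ is not divisible by $t$, then $\mathcal Q$
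contains two coprime forms. By Nakayama's lemma, $\mm^3\subset\mm\I_2(T)$.
Hence $J=\I_2(T)$, the mapping $\bar\Phi$ is linear and onto, and $(\beta)$ holds.

In the remaining case $\mathcal Q=\C t^2+\C t\zeta$, and $C$ has rank one.
Since $T(\zeta,0)=\zeta C$, we get $\I_2(T)=t\mm$. Therefore
$J=(t^2,t\zeta,\zeta^3)$, $\mm J=t\mm^2+(\zeta^4)$, and
$$\bar\Phi(X)=x_{11}\,t^2+\ell(X)\,t\zeta+\tr(C\adj X)\,\zeta^3,$$
where the linear forms $x_{11}$ and $\ell$ are independent. The quadratic form
$\tr(C\adj X)$ has rank four, and its radical is $C\M_3+\M_3C$; it is enough to
check this for $C=\diag(1,0,0)$. By the assumption on $C$, the form $x_{11}$
does not vanish on the radical. So the quadratic form still has rank four on
$\{x_{11}=0\}$, and it has rank at least two on $\{x_{11}=\ell=0\}$.
Consequently, on any translate of the latter space, its critical set has
codimension at least two, while its level sets are non-empty hypersurfaces.
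This gives $(\beta)$, and Proposition \ref{pos} is proved.\qed

\subsection{The case $(n-3)(k-1)\ge2$}

We now treat the data for which the linear conditions do not suffice.

\begin{proof}[Proof of Proposition \ref{neg}]
The columns of $tI-M$ are relations among $e_1,\dots,e_n$. Eliminating
$e_2=te_1$ and $e_{3+i}=t^ie_3$, we obtain the presentation
$T=\left(\begin{smallmatrix}t^2&t\zeta\\0&t^{n-2}\end{smallmatrix}\right)$,
for which
$$\Phi(X)=t^2x_{22}+t^{n-2}x_{11}-t\zeta x_{21}+\zeta^k\det X.$$
The choice $x_{11}=x_{22}=0$, $x_{21}=\eps$,
$x_{12}=(1-\eps)\zeta^{d-2k}/\eps$ gives $\det(T+\zeta^kX)=f_\eps$. So
$f_\eps\in S_k(M)$ by Lemma \ref{pres}.

Suppose that $\det(T+\zeta^kX)=u(t^n-\zeta^d)$ with $u\in R$. Then
$u=1+\zeta^kw$ for some $w\in R$, and $\Phi(X)=wt^n-u\zeta^{d-k}$. Comparing
the coefficients of $t^0$ and of $t^1$, we find
$$\det X(\zeta,0)=-u(\zeta,0)\zeta^{d-2k},\qquad
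x_{21}(\zeta,0)=O(\zeta^{k-1}).$$
If $n\ge5$, the coefficient of $t^2\zeta^0$ gives $x_{22}(0,0)=0$. Then the
second row of $X(0,0)$ vanishes, although $\det X(0,0)=-1$.

If $n=4$, the same coefficient gives $x_{11}(0,0)+x_{22}(0,0)=0$. Since
$k\ge3$, we also have $(x_{11}x_{22})(\zeta,0)=-\zeta+O(\zeta^2)$. But then
both factors vanish at the origin, and their product is $O(\zeta^2)$. In either
case we have a contradiction.
\end{proof}

\section{The spectral Carath\'eodory-Fej\'er problem}

We turn to one node and one derivative. For $A\in\Om_n$ and $B\in\M_n$, let
$\rho\in(0,\infty]$ be the supremum of the radii $r$ for which there is a
$\psi\in\O(r\D,\Om_n)$ with $\psi(0)=A$ and $\psi'(0)=B$. Then
$\kappa_{\Om_n}(A;B)=1/\rho$ is the Kobayashi pseudometric. We consider the
following question, with the convention $\infty\D=\C$:
\smallskip

\noindent\textit{Is there an extremal disc for $(A,B)$, that is, a
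$\psi\in\O(\rho\D,\Om_n)$ with $\psi(0)=A$ and $\psi'(0)=B$?}
\smallskip

\noindent The answer is positive for cyclic $A$ (see \cite{HMY,NPT}). Nikolov
and Thomas \cite[Conjecture 5]{NT} conjectured that it is positive whenever
$\rho=\infty$. In other words, every zero of $\kappa_{\Om_n}$ should come from
an entire curve. They verified this for $n\le3$.

\begin{theorem}\label{kob}
{\rm(a)} An extremal disc for $(A,B)$ exists if the eigenvalues of $A$ have the
types listed in Proposition \ref{pos}{\rm(iv)}. In particular, it exists if
$n\le4$ or if $A$ is diagonalizable.

{\rm(b)} For every $n\ge10$ there are a nilpotent $A$ and a $B\in\M_n$ such that
$$\kappa_{\Om_n}(A;B)=0,\qquad\kappa_{\Om_n}(A;B+I)=1,$$
and neither $(A,B)$ nor $(A,B+I)$ has an extremal disc.
\end{theorem}

For (b) we embed a pole placement problem in the lifting problem. Let
$2p\le d$, and let $\mathcal X\subset\M_d$ be the space of matrices supported
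in the upper right $p\times p$ corner.

\begin{lemma}\label{corner}
Let $F\in\M_d$ and $n\ge2d$. There are nilpotent $A,B\in\M_n$ with the
following property. For a monic complex polynomial $q$ of degree $d$, the
polynomial
$$q^\sharp=t^{n-2d}\zeta^dq(t^2/\zeta)$$
belongs to $S_2(A+\zeta B)$ if and only if $q=\chi_{F+X}$ for some
$X\in\mathcal X$. In that case $q^\sharp=\chi_{A+\zeta B+\zeta^2\hat X}$ for a
constant matrix $\hat X$.
\end{lemma}

\begin{proof}
We may assume that $F$ vanishes in the corner. On
$\C^d\oplus\C^d\oplus\C^{n-2d}$ put
$$Z=\begin{pmatrix}0&F\\I&0\end{pmatrix}\oplus0,\qquad
\hat X=\begin{pmatrix}0&X\\0&0\end{pmatrix}\oplus0\quad(X\in\mathcal X).$$
Then $\chi_{Z+\hat X}(t)=t^{n-2d}\chi_{F+X}(t^2)$.

We assign levels to the basis vectors. In the first summand, the first $p$
vectors get level $3$ and the others level $1$. In the second, the last $p$
get level $0$ and the others level $2$. In the third, all get level $1$. Since
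$2p\le d$, we have $Z=A+B$, where $A$ lowers the level by one and $B$ raises it
by one. The matrices which raise the level by three are exactly the $\hat X$.

Let $\Delta_s$ act on level $i$ as multiplication by $s^i$. For any germ
$\psi=A+\zeta B+O(\zeta^2)$ there is an $X\in\mathcal X$ such that
$$s^{-1}\Delta_s^{-1}\psi(s^2)\Delta_s=Z+\hat X+O(s).$$
If $\chi_\psi=q^\sharp$, the left-hand side has the characteristic polynomial
$t^{n-2d}q(t^2)$ for all small $s\ne0$, so $q=\chi_{F+X}$. For
$\psi=A+\zeta B+\zeta^2\hat X$ the error term is absent, which gives the
converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kob}]
(a) Take $r_j\to\rho$ and $\psi_j\in\O(r_j\D,\Om_n)$ with the given jet. Since
$\G_n$ is taut, a subsequence of $\sigma\circ\psi_j$ converges locally
uniformly to some $\phi\in\O(\rho\D,\G_n)$. The linear conditions pass to the
limit, so $P_\phi\in L_2(A+\zeta B)=S_2(A+\zeta B)$. By Theorem \ref{main} and
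the remark after its proof, $\phi$ lifts on $\rho\D$.

(b) Apply Lemma \ref{corner} with $d=5$, $p=2$ and
$$F+X=\begin{pmatrix}
2&0&1&x_1&x_2\\0&-1&0&x_3&x_4\\0&0&-1&1&-1\\1&0&0&0&0\\0&1&0&0&0
\end{pmatrix}.$$
We compute
\begin{align*}
\chi_{F+X}&=\big((t+1)(t^2-2t-x_1)-1\big)(t^2+t-x_4)+x_3\big(1-x_2(t+1)\big)\\
&=t^5-(x_1+x_4+3)t^3+(x_4-2x_1-3)t^2+\cdots.
\end{align*}
The coefficients of $t^3$ and $t^2$ vanish together only for $x_1=-2$,
$x_4=-1$. For these values, as $(t^3-t^2+1)(t^2+t+1)=t^5+t+1$,
$$\chi_{F+X}=t^5+(1-x_2x_3)(t+1)+x_3.$$
This is never $t^5$, but it is $t^5+\eps$ for $x_3=\eps$, $x_2=1/\eps$. By
Lemma \ref{corner}:

\noindent$\bullet$ no germ $A+\zeta B+O(\zeta^2)$ has only nilpotent values;

\noindent$\bullet$ for every $\eps>0$ there is a polynomial
$\psi_\eps=A+\zeta B+O(\zeta^2)$ whose spectral radius at $\zeta$ equals
$\eps^{1/10}|\zeta|^{1/2}$.

The second statement gives $\kappa_{\Om_n}(A;B)=0$. By Liouville's theorem,
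$\sigma$ is constant along any entire curve in $\Om_n$. So the first statement
excludes an extremal disc for $(A,B)$.

The mappings $\psi_\eps+\zeta I$ show that $\kappa_{\Om_n}(A;B+I)\le1$. It
remains to prove that no $\psi\in\O(\D,\Om_n)$ satisfies $\psi(0)=A$ and
$\psi'(0)=B+I$. For such a $\psi$, the Schwarz lemma gives $\tr\psi=n\zeta$,
because $\tr A=\tr B=0$. The eigenvalues $\lambda_i$ of $\psi(\zeta)$ then satisfy
$$\sum|\lambda_i-\zeta|^2=\sum|\lambda_i|^2-n|\zeta|^2\le n(1-|\zeta|^2).$$
Thus $\sigma(\psi(\zeta)-\zeta I)\to0$ as $|\zeta|\to1$. By the maximum
principle, $\psi-\zeta I$ has only nilpotent values, which contradicts the
first statement.
\end{proof}

\begin{remark*}
We do not know whether extremal discs always exist for $5\le n\le9$.
\end{remark*}

Finally, we show that for general $n$ every system of polynomial equations
occurs in the criterion \eqref{jet}, already for one derivative. The proof uses
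the description of pole placement by Pl\"ucker coordinates, cf.~\cite{BB}.

\begin{proposition}\label{univ}
For every complex affine algebraic set $V$ there are an $n$, nilpotent matrices
$A,B\in\M_n$ and a finite-dimensional affine subspace
$\mathcal H\subset\C[\zeta,t]$ such that $S_2(A+\zeta B)\cap\mathcal H$ is an
algebraic set isomorphic to $V$.
\end{proposition}

\begin{proof}
After introducing new variables, we may assume that $V\subset\C^p$ is given by
affine equations and by equations $x_a=x_bx_c$ with $b\ne c$. Identify $\C^p$
with the diagonal matrices in $\M_p\cong\mathcal X$. Then $V$ is defined in
$\M_p$ by equations which are affine in the minors of $X$.

Let $N_{ij}\ge2$, $1\le i,j\le p$, be distinct powers of two. Take $p$ sources
and $p$ sinks, and join the $i$-th source to the $j$-th sink by a directed path
with $N_{ij}-1$ edges, the interiors of the paths being disjoint. Number the
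$d$ vertices so that the sources come first and the sinks last. Let $F\in\M_d$
send each vertex to the sum of its successors. Then $F$ is nilpotent. With
$W\in\M_p(\C[s])$ given by $W_{ji}=s^{N_{ij}}$, we have
$$\det\big(I_d-s(F+X)\big)=\det(I_p-XW)
=\sum_{|P|=|Q|}(-1)^{|P|}\det X_{P,Q}\,\det W_{Q,P},$$
where $P,Q\subset\{1,\dots,p\}$.

By uniqueness of binary expansions, the polynomials $\det W_{Q,P}$ are non-zero
and no two of them share a monomial. Hence all minors of $X$, including its
entries, are linear functions of the coefficients of $\chi_{F+X}$. So
$X\mapsto\chi_{F+X}$ is a closed embedding, and the equations of $V$ become
affine equations for $q=\chi_{F+X}$. Let $\mathcal H$ consist of the
polynomials $q^\sharp$, where $q$ is monic of degree $d$ and satisfies these
equations. Lemma \ref{corner} with $n=2d$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} J. Agler, N. J. Young, \textit{The two-point spectral
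Nevanlinna-Pick problem}, Integral Equations Operator Theory 37 (2000), 375--385.

\bibitem{And} R. B. Andrist, \textit{Lifting to the spectral ball with
interpolation}, J. Math. Anal. Appl. 435 (2016), 315--320; arXiv:1501.07145.

\bibitem{BB} R. W. Brockett, C. I. Byrnes, \textit{Multivariable Nyquist
criteria, root loci, and pole placement: a geometric viewpoint}, IEEE Trans.
Automat. Control 26 (1981), 271--284.

\bibitem{CRV} X. Caruso, D. Roe, T. Vaccon, \textit{Characteristic polynomials
of $p$-adic matrices}, arXiv:1702.01653.

\bibitem{Cos} C. Costara, \textit{On the spectral Nevanlinna-Pick problem},
Studia Math. 170 (2005), 23--55.

\bibitem{Hau} M. L. J. Hautus, \textit{A simple proof of Heymann's lemma}, IEEE
Trans. Automat. Control 22 (1977), 885--886.

\bibitem{Hey} M. Heymann, \textit{Comments ``On pole assignment in multi-input
controllable linear systems''}, IEEE Trans. Automat. Control 13 (1968), 748--749.

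\bibitem{HMY} H.-N. Huang, S. A. M. Marcantognini, N. J. Young, \textit{The
spectral Carath\'eodory-Fej\'er problem}, Integral Equations Operator Theory 56
(2006), 229--256.

\bibitem{NPT} N. Nikolov, P. Pflug, P. J. Thomas, \textit{Spectral
Nevanlinna-Pick and Carath\'eodory-Fej\'er problems for $n\le3$}, Indiana Univ.
Math. J. 60 (2011), 883--893; arXiv:1002.1706.

\bibitem{NT} N. Nikolov, P. J. Thomas, \textit{On the zero set of the
Kobayashi-Royden pseudometric of the spectral unit ball}, Ann. Polon. Math. 93
(2008), 53--68; arXiv:0706.0854.

\bibitem{NTT} N. Nikolov, P. J. Thomas, D.-A. Tran, \textit{Lifting maps from
the symmetrized polydisc in small dimensions}, Complex Anal. Oper. Theory 10
(2016), 921--941; arXiv:1410.8567.

\bibitem{TT} P. J. Thomas, N. V. Trao, \textit{Discontinuity of the Lempert
function of the spectral ball}, Proc. Amer. Math. Soc. 138 (2010), 2403--2412;
arXiv:0811.3093.

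\end{thebibliography}

\end{document}
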